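\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}

\title{Whitehead products in moment-angle complexes via the gluing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iriye and Kishimoto proved that for a totally fillable simplicial complex $K$, the map from the moment-angle complex $\Z_K$ to the Davis-Januszkiewicz space $DJ_K$ is a wedge of iterated (higher) Whitehead products, and that the same holds for polyhedral products of suspensions. We give a short proof of their theorem whose only tool is the gluing lemma. The proof also shows that the spaces need not be suspensions and that the Whitehead products may be iterated in any order.
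\end{abstract}

\maketitle


\section{Introduction}


\subsection{Moment-angle complex}

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. Toric topology attaches two spaces to $K$, both going back to Davis and Januszkiewicz \cite{DJ}. The moment-angle complex $\Z_K$ consists of the points $z\in(D^2)^m$ for which $\{i\mid z_i\notin S^1\}$ is a simplex of $K$. The Davis-Januszkiewicz space $DJ_K$ consists of the points $x\in(\C P^\infty)^m$ for which $\{i\mid x_i\ne*\}$ is a simplex of $K$. Both are examples of polyhedral products \cite{BBCG}.


\subsection{Object of study}

We are concerned with the map
$$\widetilde{w}\colon\Z_K\to DJ_K$$
given in each coordinate by $(D^2,S^1)\to(S^2,*)\subset(\C P^\infty,*)$. It is the homotopy fiber inclusion of $DJ_K\to(\C P^\infty)^m$. Write $\widetilde{a}_i\colon S^2\to DJ_K$ for the bottom cell of the $i$-th factor. A minimal non-face of $K$ is a subset $\sigma\notin K$ of $[m]$ whose proper subsets all lie in $K$. It spans a sphere $S^{2|\sigma|-1}\subset\Z_K$, and the restriction $\widetilde{w}_\sigma$ of $\widetilde{w}$ to this sphere is the (higher) Whitehead product of the maps $\widetilde{a}_i$, $i\in\sigma$. The question is when the whole of $\widetilde{w}$ can be written in terms of such products.


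\subsection{Previous work and aim}

The question was studied by Grbi\'c and Theriault \cite{GT}, and Abramyan \cite{A} showed that it is not enough for $\Z_K$ to be a wedge of spheres. Iriye and Kishimoto \cite{IK2} expressed $\widetilde{w}$ as a wedge of iterated Whitehead products for totally fillable complexes. Their main theorem allows the circles to be replaced by arbitrary suspensions. To prove it, they turn the fat wedge filtration \cite{IK1} into a cone decomposition, construct null homotopies of the attaching maps, and follow these null homotopies through several naturality statements.

For $\Z_K$ itself, a shorter proof was found by Abramyan and Panov \cite[Section 3]{AP}. They lift the Whitehead products to $\Z_K$, compute the Hurewicz images of the lifts in a cellular chain complex, compare them with Hochster's description of $H_*(\Z_K)$, and apply the homology Whitehead theorem. For polyhedral products of general spaces over a discrete complex, see \cite{PTV}.

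Our aim is a direct proof of the general theorem. As in \cite{AP}, we write down lifts of the Whitehead products and check that their wedge is a homotopy equivalence. The new point is that this check is formal: it reduces to two commutative squares, which appear in Propositions \ref{filling} and \ref{lift}. No homology, cone decomposition or compatibility of null homotopies is needed.


\subsection{Totally fillable complex}

For $I\subset[m]$, put $K_I=\{\tau\in K\mid\tau\subset I\}$. The following notion is due to Iriye and Kishimoto \cite{IK1,IK2}, who showed that it covers the Alexander duals of shellable complexes.

\begin{definition}
A \emph{filling} of a simplicial complex $L$ is a set $\F(L)$ of minimal non-faces of $L$, possibly empty, such that $|L\cup\F(L)|$ is contractible. We say that $K$ is \emph{totally fillable} if $K_I$ has a filling for every $\emptyset\ne I\subset[m]$.
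\end{definition}


\subsection{Statement of the result}

We state the result here for $\Z_K$. The version for polyhedral products is Theorem \ref{main}.

\begin{theorem}
\label{main1}
Let $K$ be totally fillable. For each $\emptyset\ne I\subset[m]$, choose a filling $\F(K_I)$, and for each $\sigma\in\F(K_I)$, choose any ordering $i_1,\ldots,i_k$ of $I-\sigma$. Then there is a homotopy equivalence
$$\bigvee_{\emptyset\ne I\subset[m]}\bigvee_{\sigma\in\F(K_I)}S^{|\sigma|+|I|-1}\xrightarrow{\simeq}\Z_K$$
whose composite with $\widetilde{w}$ is $[[\cdots[\widetilde{w}_\sigma,\widetilde{a}_{i_1}],\cdots],\widetilde{a}_{i_k}]$ on the sphere indexed by $(I,\sigma)$.
\end{theorem}

Theorem \ref{main} contains the main theorem of \cite{IK2} together with the underlying wedge decomposition, which is due to \cite{IK1}. It also removes two hypotheses of \cite{IK2}: that the spaces are suspensions, and that the orderings are so-called contraction orderings. We borrow several constructions from these papers and from \cite{A,AP}. They are credited where they occur, and everything we need about them is proved here.


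\section{Excisive map}


\subsection{Conventions}

Spaces are compactly generated and weak Hausdorff, and basepoints are non-degenerate. A pair $(P,P')$ always means a closed cofibration $P'\subset P$. The product of two pairs is the pair
$$(P,P')\times(U,U')=(P\times U,\,(P'\times U)\cup(P\times U')).$$
The cone of a pointed space $X$ is $CX=X\wedge[0,1]$, where $[0,1]$ is based at $1$ and $x\in X$ is identified with $x\wedge 0$. We write $\pi\colon CX\to CX/X=\Sigma X$ for the projection.

The gluing lemma \cite[7.5.7]{B} says the following. If a map from a diagram $B\leftarrow P'\subset P$ to a diagram $\overline{B}\leftarrow Q'\subset Q$ consists of three homotopy equivalences, where $(P,P')$ and $(Q,Q')$ are pairs, then $B\cup_{P'}P\to\overline{B}\cup_{Q'}Q$ is a homotopy equivalence.


\subsection{Formal properties}

It is convenient to regard homotopy pushout squares as maps of pairs.

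\begin{definition}
A map of pairs $g\colon(P,P')\to(Q,Q')$ is \emph{excisive} if the induced map $Q'\cup_{P'}P\to Q$ is a homotopy equivalence, and \emph{strictly excisive} if this map is a homeomorphism.
\end{definition}

For example, if $Q$ is the union of closed subspaces $P$ and $Q'$ with intersection $P'$, then the inclusion is strictly excisive. In the strict case, $(Q,Q')$ is automatically a pair when $(P,P')$ is. Disjoint unions of excisive maps are excisive. The next lemma is standard.

\begin{lemma}
\label{formal}
Let $(P,P')\xrightarrow{g}(Q,Q')\xrightarrow{h}(R,R')$ be maps of pairs.
\begin{enumerate}
\item If $P\to Q$ and $P'\to Q'$ are homotopy equivalences, then $g$ is excisive.
\item If $g$ is excisive, then $h$ is excisive if and only if $h\circ g$ is.
\item If $g$ is excisive, then so is its product with the identity of any pair $(U,U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
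Put $M=Q'\cup_{P'}P$. In (1), the gluing lemma shows that $P=P'\cup_{P'}P\to M$ is a homotopy equivalence, hence so is $M\to Q$. In (2), it shows that $R'\cup_{P'}P=R'\cup_{Q'}M\to R'\cup_{Q'}Q$ is a homotopy equivalence over $R$.

For (3), factor $g$ as $(P,P')\to(M,Q')\to(Q,Q')$ and multiply by $(U,U')$. The first map stays strictly excisive because products preserve pushouts. The second stays a homotopy equivalence on both spaces, as one sees for the subspaces by applying the gluing lemma to $Q'\times U\leftarrow Q'\times U'\subset M\times U'$. Now use (1) and (2).
\end{proof}


\section{Polyhedral products and the map $w$}


\subsection{Polyhedral product}

Fix pointed spaces $\underline{X}=\{X_i\}_{i=1}^m$. For a point $z$ of a product of cones $CX_i$, put $\supp z=\{i\mid z_i\notin X_i\}$. We consider the polyhedral products
\begin{align*}
\Z_K(\underline{X})&=\{z\in CX_1\times\cdots\times CX_m\mid\supp z\in K\},\\
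DJ_K(\underline{X})&=\{x\in X_1\times\cdots\times X_m\mid\{i\mid x_i\ne*\}\in K\}
\end{align*}
and the map
$$w\colon\Z_K(\underline{X})\to DJ_K(\Sigma\underline{X}),\qquad w(z)=(\pi z_1,\ldots,\pi z_m).$$
Let $a_i\colon\Sigma X_i\to DJ_K(\Sigma\underline{X})$ be the $i$-th axis. For $\emptyset\ne I\subset[m]$, put $\widehat{X}^I=\bigwedge_{i\in I}X_i$ and
$$Z_I=\{z\in\Z_K(\underline{X})\mid z_i=*\text{ for all }i\notin I\}.$$
We regard $Z_I$ as a closed subspace of $\prod_{i\in I}CX_i$.


\subsection{Whitehead product}
\label{Whitehead}

For pointed spaces $A$ and $X$, consider the join and its subspace
$$A*X=(CA\times X)\cup(A\times CX),\qquad N=(CA\times*)\cup(A\times CX).$$
Contracting $CX$ to its basepoint deforms $N$ onto $CA\times*$, so $N$ is contractible. Hence the projection $A*X\to(A*X)/N=\Sigma(A\wedge X)$ has a pointed homotopy inverse $j$. The Whitehead product \cite{Ar} of $\alpha\colon\Sigma A\to Y$ and $\beta\colon\Sigma X\to Y$ is the composite
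\begin{equation}
\label{bracket}
[\alpha,\beta]\colon\Sigma(A\wedge X)\xrightarrow{j}A*X\to Y,
\end{equation}
where the second map sends $(u,x)\in CA\times X$ to $\alpha(\pi u)$ and $(a,v)\in A\times CX$ to $\beta(\pi v)$.

Let $\sigma$ be a minimal non-face of $K$, so that $|\sigma|\ge2$. Then $Z_\sigma$ is the join of the spaces $X_i$, $i\in\sigma$, and there is a standard pointed homotopy equivalence $j_\sigma\colon\Sigma^{|\sigma|-1}\widehat{X}^\sigma\to Z_\sigma$ (see \cite{P}, or the comment after Lemma \ref{cone}). The higher Whitehead product \cite{P} of the maps $a_i$, $i\in\sigma$, is $w_\sigma=w\circ j_\sigma$.

We only use that $j$ and $j_\sigma$ are pointed homotopy equivalences, so sign conventions play no role.


\section{Fat wedge filtration}


\subsection{Definition}

Following \cite{IK1}, let $Z^n$ be the set of points of $\Z_K(\underline{X})$ with at most $n$ coordinates different from the basepoint. Thus $Z^0=*$ and $Z^m=\Z_K(\underline{X})$. For $\emptyset\ne I\subset[m]$ and a subcomplex $L\subset K_I$, put
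$$B_I=\{z\in Z_I\mid z_i=*\text{ for some }i\in I\},\qquad E_I(L)=B_I\cup\{z\in Z_I\mid\supp z\in L\}.$$
We will use $L=K_I$, for which $E_I(L)=Z_I$, and $L=\partial\sigma$, the complex of proper subsets of a minimal non-face $\sigma\subset I$.

For these $L$, let $C_L$ be the set of $t\in[0,1]^I$ with $\{i\mid t_i>0\}\in L$. Radial projection identifies $|L|$ with $\{t\in C_L\mid\max_it_i=1\}$, and then $C_L$ is the cone on $|L|$ with apex $0$. Put $(X^I,T^I)=\prod_{i\in I}(X_i,*)$. The next lemma is a version of the relative homeomorphism in \cite[Section 4]{IK1}.

\begin{lemma}
\label{cone}
The formula $\Phi(t,x)=(x_i\wedge t_i)_{i\in I}$ defines a strictly excisive map
$$\Phi\colon(C_L,|L|)\times(X^I,T^I)\to(E_I(L),B_I).$$
\end{lemma}

\begin{proof}
The formula defines a quotient map $q\colon[0,1]^I\times X^I\to\prod_{i\in I}CX_i$, and $\supp q(t,x)\subset\{i\mid t_i>0\}$. If some $t_i=1$ or some $x_i=*$, then $q(t,x)$ has a coordinate equal to $*$. The remaining $(t,x)$ correspond bijectively to the points with no coordinate equal to $*$, and for them the above inclusion is an equality. So $\Phi$ is a map of pairs, and it induces a continuous bijection from the adjunction space to $E_I(L)$.

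If $F\subset E_I(L)$ corresponds to a closed subset of the adjunction space, then $q^{-1}(F)=q^{-1}(F\cap B_I)\cup\Phi^{-1}(F)$ is closed, and hence so is $F$.
\end{proof}

For a minimal non-face $\sigma$, the space $B_\sigma$ consists of all points of $\prod_{i\in\sigma}CX_i$ having a coordinate equal to $*$. Contracting the cones simultaneously shows that $B_\sigma$ is contractible. Lemma \ref{cone} thus gives $Z_\sigma\simeq Z_\sigma/B_\sigma\cong\Sigma^{|\sigma|-1}\widehat{X}^\sigma$, which is the equivalence recalled in Section \ref{Whitehead}.


\subsection{Filling}

A filled complex can take the place of a cone. This is used in \cite[Section 2]{IK2} to determine the homotopy type of $|\Sigma K|$. We apply it before passing to any quotient.

\begin{proposition}
\label{filling}
If $\F(K_I)$ is a filling of $K_I$, then the map
$$\coprod_{\sigma\in\F(K_I)}(E_I(\partial\sigma),B_I)\to(Z_I,B_I)$$
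given by the inclusions is excisive.
\end{proposition}

\begin{proof}
Attaching a cone $C_{\partial\sigma}$ to $|K_I|$ for each $\sigma\in\F(K_I)$ produces $|K_I\cup\F(K_I)|$. This space and $C_{K_I}$ are both contractible, so $\coprod_\sigma(C_{\partial\sigma},|\partial\sigma|)\to(C_{K_I},|K_I|)$ is excisive. By Lemma \ref{formal}(3), so is the top arrow of the commutative square
$$\xymatrix{\coprod_\sigma(C_{\partial\sigma},|\partial\sigma|)\times(X^I,T^I)\ar[r]\ar[d]_{\coprod\Phi}&(C_{K_I},|K_I|)\times(X^I,T^I)\ar[d]^\Phi\\
\coprod_\sigma(E_I(\partial\sigma),B_I)\ar[r]&(Z_I,B_I).}$$
The vertical arrows are excisive by Lemma \ref{cone}, so the bottom arrow is excisive by Lemma \ref{formal}(2).
\end{proof}


\section{Main theorem}


\subsection{Lifting Whitehead products}

The formula for the lift $g$ below also underlies \cite[Section 5]{IK2} and the Hurewicz computations of \cite{A,AP}. What we add is that the lift is excisive. When an ordering $i_1,\ldots,i_k$ of $I-\sigma$ is given, we arrange the smash factors of $\widehat{X}^I$ as $\widehat{X}^\sigma\wedge X_{i_1}\wedge\cdots\wedge X_{i_k}$.

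\begin{proposition}
\label{lift}
Let $\sigma\subset I$ be a minimal non-face of $K$, and let $i_1,\ldots,i_k$ be any ordering of $I-\sigma$. Then there is a basepoint preserving excisive map
$$f_{I,\sigma}\colon(\Sigma^{|\sigma|-1}\widehat{X}^I,*)\to(E_I(\partial\sigma),B_I)$$
such that $w\circ f_{I,\sigma}=[[\cdots[w_\sigma,a_{i_1}],\cdots],a_{i_k}]$.
\end{proposition}

\begin{proof}
We abbreviate $E_I(\partial\sigma)$ to $E_I$ and induct on $k$. If $k=0$, then $E_\sigma=Z_\sigma$, and we take $f_{\sigma,\sigma}=j_\sigma$. This is excisive by Lemma \ref{formal}(1), since $B_\sigma$ is contractible.

For $k>0$, put $i=i_k$, $J=I-\{i\}$ and $A=\Sigma^{|\sigma|-2}\widehat{X}^J$, and let $f=f_{J,\sigma}\colon\Sigma A\to E_J$. Writing the $i$-th coordinate last, define $g\colon A*X_i\to E_I$ by
$$g(u,x)=(f(\pi u),x)\quad\text{on }CA\times X_i,\qquad g(a,v)=(*,v)\quad\text{on }A\times CX_i.$$
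The two formulas agree on $A\times X_i$. The first takes values in $E_J\times X_i\subset E_I$. The second takes values in $B_I$, because $\{i\}\in K$ and $J\ne\emptyset$. Put $f_{I,\sigma}=g\circ j$. Since $\pi x=*$ for $x\in X_i$, definition \eqref{bracket} gives $w\circ f_{I,\sigma}=[w\circ f,a_i]$, as required.

It remains to see that $f_{I,\sigma}$ is excisive. The map $g$ sends $N=(CA\times*)\cup(A\times CX_i)$ into $B_I$, so we have a commutative square
$$\xymatrix@C=4em{(CA,A)\times(X_i,*)\ar[r]^{(f\circ\pi)\times1}\ar[d]&(E_J,B_J)\times(X_i,*)\ar[d]\\
(A*X_i,N)\ar[r]^g&(E_I,B_I).}$$
The vertical inclusions are strictly excisive, because
\begin{align*}
N\cup(CA\times X_i)&=A*X_i,&N\cap(CA\times X_i)&=(A\times X_i)\cup(CA\times*),\\
B_I\cup(E_J\times X_i)&=E_I,&B_I\cap(E_J\times X_i)&=(B_J\times X_i)\cup(E_J\times*).
\end{align*}
Here the formula for $E_I$ holds since the support of a point of $E_I-B_I$ lies in $\sigma$ and so misses $i$. The map $\pi\colon(CA,A)\to(\Sigma A,*)$ is strictly excisive and $f$ is excisive by induction, so the top arrow is excisive by Lemma \ref{formal}(2) and (3). Hence $g$ is excisive by Lemma \ref{formal}(2). Finally, $j\colon(\Sigma(A\wedge X_i),*)\to(A*X_i,N)$ is excisive by Lemma \ref{formal}(1), since $N$ is contractible. Therefore so is $g\circ j$.
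\end{proof}


\subsection{Main theorem}

Let $K$ be totally fillable. Choose fillings $\F(K_I)$ for all $\emptyset\ne I\subset[m]$, and an arbitrary ordering of $I-\sigma$ for each $\sigma\in\F(K_I)$. Put
$$W_K(\underline{X})=\bigvee_{\emptyset\ne I\subset[m]}\bigvee_{\sigma\in\F(K_I)}\Sigma^{|\sigma|-1}\widehat{X}^I.$$

\begin{theorem}
\label{main}
For any pointed spaces $\underline{X}$, the maps $f_{I,\sigma}$ define a homotopy equivalence $f_K\colon W_K(\underline{X})\to\Z_K(\underline{X})$. For $\sigma\in\F(K_I)$, the composite
$$\Sigma^{|\sigma|-1}\widehat{X}^I\subset W_K(\underline{X})\xrightarrow{f_K}\Z_K(\underline{X})\xrightarrow{w}DJ_K(\Sigma\underline{X})$$
is the iterated Whitehead product $[[\cdots[w_\sigma,a_{i_1}],\cdots],a_{i_k}]$, where $i_1,\ldots,i_k$ is the chosen ordering of $I-\sigma$.
\end{theorem}

\begin{proof}
The second assertion is part of Proposition \ref{lift}. For $1\le n\le m$, consider
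$$\coprod_{|I|=n}\coprod_{\sigma\in\F(K_I)}(\Sigma^{|\sigma|-1}\widehat{X}^I,*)\to\coprod_{|I|=n}\coprod_{\sigma\in\F(K_I)}(E_I(\partial\sigma),B_I)\to\coprod_{|I|=n}(Z_I,B_I)\to(Z^n,Z^{n-1}).$$
The first two maps are excisive by Propositions \ref{lift} and \ref{filling}. The third is strictly excisive: the closed subspaces $Z_I$ with $|I|=n$ cover $Z^n$, they meet one another only inside $Z^{n-1}$, and $Z_I\cap Z^{n-1}=B_I$. So the composite is excisive. This says precisely that the inclusion of $Z^{n-1}$ and the maps $f_{I,\sigma}$ form a homotopy equivalence
$$Z^{n-1}\vee\bigvee_{|I|=n}\bigvee_{\sigma\in\F(K_I)}\Sigma^{|\sigma|-1}\widehat{X}^I\xrightarrow{\simeq}Z^n.$$
By induction on $n$, starting from $Z^0=*$, the summands with $|I|\le n$ map to $Z^n$ by a homotopy equivalence. The case $n=m$ is the first assertion.
\end{proof}

Since the basepoints are non-degenerate, $f_K$ is a pointed homotopy equivalence. Taking suspensions for the $X_i$ and contraction orderings for the orderings, we recover the main theorem of \cite{IK2}. The permutation of smash factors in that theorem is our arrangement of the factors of $\widehat{X}^I$.

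\begin{proof}[Proof of Theorem \ref{main1}]
Take $X_i=S^1$ for all $i$, so that $(CX_i,X_i)\cong(D^2,S^1)$ and $\Sigma^{|\sigma|-1}\widehat{X}^I=S^{|\sigma|+|I|-1}$. Then $\widetilde{w}=b\circ w$, where $b\colon DJ_K(\Sigma\underline{X})\to DJ_K$ is induced by $S^2\subset\C P^\infty$. We have $b\circ a_i=\widetilde{a}_i$ and $b\circ w_\sigma=\widetilde{w}_\sigma$, and $b\circ[\alpha,\beta]=[b\circ\alpha,b\circ\beta]$ by \eqref{bracket}. So the statement follows from Theorem \ref{main}.
\end{proof}


\end{document}
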